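\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}

\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cO{\mathcal{O}}
\newcommand\cU{\mathcal{U}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\frm{\mathfrak{m}}
\newcommand\mmu{\boldsymbol{\mu}}
\newcommand\GL{\mathrm{GL}}
\newcommand\R{\mathrm{R}}
\newcommand\K{\mathrm{K}'_{*}}
\newcommand\kz{\mathrm{K}_{0}}
\newcommand\kg[1]{\K(#1)_{\mathbf g}}
\newcommand\spec{\operatorname{Spec}}
\newcommand\pr{\operatorname{pr}}
\newcommand{\step}[1]{\par\smallskip\textit{#1.}\;}

\title{A short proof of the intrinsic decomposition\\ of the K-theory of quotient stacks}
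\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sala, Schadeck and Vistoli proved that the rational K-theory of coherent sheaves on a quotient stack with finite stabilizers is the product of its $\mmu_r$-localizations. We deduce this from one statement, which has a short direct proof: a virtual vector bundle with zero character acts nilpotently on K-theory. We also shorten the proof of their theorem that, for a tame stack, the factor with $r=1$ is the K-theory of the moduli space.
\end{abstract}

\section*{Introduction}

G.~Vezzosi and A.~Vistoli \cite{VV} studied actions with finite stabilizers of an affine group $G$ on a regular algebraic space $X$ over a field. Under mild hypotheses they split the equivariant K-theory into factors indexed by the \emph{dual cyclic} subgroups of $G$, those isomorphic to some $\mmu_r$. They conjectured that the factor of the trivial subgroup is the K-theory of $X/G$. A related decomposition for Deligne--Mumford stacks is due to B.~To\"en \cite{Toen}.

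F.~Sala, L.~Schadeck and A.~Vistoli \cite{SSV} (see also the theses \cite{Schadeck,Sala}) allowed $X$ to be singular and the base to be excellent. They defined localizations $\K(\cX)_{(\mmu_r)}$ of rational K-theory that depend only on the stack $\cX=[X/G]$, and proved that
\[
\K(\cX)\simeq\prod_{r\geq1}\K(\cX)_{(\mmu_r)}.
\]
Their proof treats finite diagonalizable groups, tori and $\GL_n$ in turn. It uses Thomason's generic slice theorem, a computation of the K-theory of the slices, the nilpotence of rank zero classes on an affine scheme, the isomorphism $\K(X,\GL_n)\simeq\K(X,T)^{\mathrm S_n}$ for a maximal torus $T$, and a comparison of localizations over the two representation rings.

The proof given here needs none of these. We show that a class in $\kz(\cX)$ with zero character acts nilpotently on $\K(\cX)$. Nilpotence passes to submodules and extensions, so no K-group has to be computed and the Weyl group does not appear. The decomposition and its comparison with the equivariant one (Theorem~1.2 and Proposition~1.1 of \cite{SSV}) then follow by elementary algebra. In Section~2 we reprove the other theorem of \cite{SSV}, which identifies the first factor with the K-theory of the moduli space when $\cX$ is tame. There a single base change identity replaces the descent sequences, the global finite cover and the structure theory of linearly reductive group schemes.

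Several ideas are borrowed. Restriction to a torus followed by noetherian induction is Thomason's method \cite{Th86,Th92}, also used in \cite{VV,SSV}. The few lines on the generic stabilizer in the proof of Proposition~\ref{prop:nil} establish a weak form of his slice theorem \cite[Proposition~4.10]{Th86}. The nilpotence statement is modelled on the topological fact that a class vanishing on all orbits of a compact $G$-space is nilpotent (G.~Segal, \cite[\S5]{Segal}). In Section~2, the initial induction and the use of $p_*p^*$ come from \cite{SSV}, and the reduction to a gerbe with a finite flat cover is standard.

\subsection*{Conventions and notations}

Let $R$ be a noetherian ring with connected spectrum; excellence will not be needed. Let $G=\GL_{n,R}$ act on a noetherian algebraic space $X$ over $R$, and suppose that $\cX=[X/G]$ is separated with finite stabilizers. Quotients by flat closed subgroups $H\subseteq G$ are included, since $[X/H]=[(X\times^HG)/G]$. The hypotheses imply that $X$ is separated and that the inertia of $\cX$ is finite, so the orders of the stabilizers are bounded.

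All K-groups are tensored with $\QQ$. We write $\kz$ for the Grothendieck ring of vector bundles, $\K$ for the K-theory of coherent sheaves, and $\K(X,G)=\K([X/G])$. We use the following foundational results, in which all maps are $\kz(\cX)$-linear.

\begin{enumerate}[\upshape (a)]
\item \emph{D\'evissage and localization} (\cite[\S5]{Quillen}, \cite[Theorem~2.7]{Th87}). The map $\K(\cX_{\rm red})\to\K(\cX)$ is bijective. A closed substack $\cY$ with open complement $\cU$ gives a long exact sequence
\[
\cdots\to\mathrm K'_i(\cY)\to\mathrm K'_i(\cX)\to\mathrm K'_i(\cU)\to\mathrm K'_{i-1}(\cY)\to\cdots\to\mathrm K'_0(\cU)\to0 .
\]
\item \emph{Projective bundles and homotopy invariance} (\cite[\S3 and Theorem~4.1]{Th87}). Pullback of $\K(\cX)$ to a projective bundle is injective, and pullback to a torsor under a vector bundle is bijective.
\end{enumerate}

A constant dual cyclic subgroup $\sigma\subseteq G$ of order $|\sigma|=r$ is a conjugate of the image of an embedding $\mmu_r\to G$ of the form $t\mapsto\operatorname{diag}(t^{a_1},\dots,t^{a_n})$. Its conjugacy class, or \emph{type}, amounts to $r$ and the multiset of weights $a_i\in\ZZ/r$, up to a common unit factor. Let $\cC(G)$ be the set of types with $X^\sigma\neq\emptyset$. It is finite, because their orders are bounded.

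The rational representation ring $\R G$ is the noetherian ring of symmetric Laurent polynomials in $n$ variables over $\QQ$. It acts on $\K(\cX)$ through $\R G\to\kz(\cX)$. Put $\zeta_r=e^{2\pi i/r}$, let $\frm_\sigma\subseteq\R G$ be the kernel of evaluation at $(\zeta_r^{a_1},\dots,\zeta_r^{a_n})$, and let $\K(X,G)_\sigma$ be the localization at this maximal ideal. Distinct types have distinct ideals. Indeed, $\frm_\sigma$ determines the polynomial $\prod_i(t-\zeta_r^{a_i})$ up to Galois conjugation, and $r$ is the order of the group generated by its roots.

\section{Characters and the intrinsic decomposition}

\begin{definition}
A \emph{cyclic point} of $\cX$ of order $r$ is a representable morphism $\phi\colon\cB_k\mmu_r\to\cX$, with $k$ an algebraically closed field. For a vector bundle $V$ on $\cX$, let $V_a$ be the subspace of weight $a$ in $\phi^*V$, and put
\[
V(\phi)=\sum_{a\in\ZZ/r}(\dim V_a)\,\zeta_r^a .
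\]
This extends to a ring homomorphism $\kz(\cX)\to\QQ(\zeta_r)$, written $\alpha\mapsto\alpha(\phi)$. The function $\phi\mapsto\alpha(\phi)$ is the \emph{character} of $\alpha$.
\end{definition}

A character takes only finitely many values, since $r$ is bounded and each vector bundle has bounded rank.

Concretely, a cyclic point is given by a point of $X(k)$ and an embedding of $\mmu_{r,k}$ in its stabilizer. Diagonalizing $\mmu_{r,k}\subseteq G_k$ assigns to $\phi$ a type $\sigma\in\cC(G)$. An element of $\R G$ vanishes at $\phi$ exactly when it lies in $\frm_\sigma$.

Following \cite{SSV}, let $\Sigma_r\subseteq\kz(\cX)$ consist of the classes that vanish at no cyclic point of order $r$, and $\Sigma_\sigma$ of those that vanish at no cyclic point of type $\sigma$. (In \cite{SSV} one tests on $\cB_S\mmu_r$ for $R$-schemes $S$. The condition is the same, because ranks of eigenbundles can be read at geometric points.) The \emph{$\mmu_r$-localization} is
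\[
\K(\cX)_{(\mmu_r)}=\Sigma_r^{-1}\K(\cX).
\]

\begin{proposition}[{\cite[Proposition~1.1]{SSV}}]\label{prop:dec}\leavevmode
\begin{enumerate}[\upshape (1)]
\item The natural map $\K(\cX)\to\prod_{\sigma\in\cC(G)}\K(X,G)_\sigma$ is bijective.
\item Under this bijection, localization at $\Sigma_r$ is the projection onto the factors with $|\sigma|=r$.
\item Likewise, localization at $\Sigma_\sigma$ is the projection onto $\K(X,G)_\sigma$.
\end{enumerate}
\end{proposition}

Grouping the factors by order gives the main theorem.

\begin{theorem}[{\cite[Theorem~1.2]{SSV}}]\label{thm:main}
The localization maps give an isomorphism
\[
\K(\cX)\xrightarrow{\ \sim\ }\prod_{r\geq1}\K(\cX)_{(\mmu_r)} .
\]
\end{theorem}

All the geometry goes into the next statement, which we prove first.

\begin{proposition}\label{prop:nil}
If $\alpha\in\kz(\cX)$ has zero character, then a power of $\alpha$ annihilates $\K(\cX)$.
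\end{proposition}

\begin{proof}
Let $T\subseteq B\subseteq G$ be the diagonal and the upper triangular subgroups.

\step{Step 1: restriction to the torus}
The flag bundle $[X/B]\to\cX$ is a tower of projective bundles. The map $[X/T]\to[X/B]$ parametrizes splittings of the universal flag, so it is a torsor under a vector bundle. By (b), $\K(\cX)$ is a $\kz(\cX)$-submodule of $\K(X,T)$. It therefore suffices to annihilate $\K(X,T)$.

\step{Step 2: generic vanishing}
Let $Z\subseteq X$ be a nonempty reduced $T$-invariant closed subspace. We claim that $\alpha$ restricts to $0$ in $\kz([U/T])$ for some nonempty invariant open $U\subseteq Z$.

The irreducible components of $Z$ are invariant, since $T$ is smooth with geometrically connected fibers. So we can start with an integral $U$; call its function field $k$. The stabilizer of the generic point is a finite subgroup scheme of $T_k$. Hence it is $D_k$, where $D\subseteq T$ is diagonalizable with finite character group $\widehat D$. The action and the projection $D\times U\to U$ agree on $D\times\spec k$, which is schematically dense because $D$ is flat. As $U$ is separated, $D$ acts trivially on $U$. Now $T/D$ acts on $U$, and its stabilizer group scheme is finite over $U$ and generically trivial. After shrinking $U$ this action is free, and $W=[U/(T/D)]$ is a noetherian algebraic space.

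Extend each $\chi\in\widehat D$ to a character of $T$, and let $L_\chi$ be the resulting line bundle on $[U/T]$. A vector bundle $V$ on $[U/T]$ is the direct sum of its $D$-eigenbundles $V_\chi$. Since $D$ acts trivially on $V_\chi\otimes L_\chi^{-1}$, this bundle descends to $W$. There it is free on a nonempty open subset, because $W$ has a dense open subscheme \cite[Tag~06NH]{Stacks}. Only finitely many bundles occur in $\alpha$, so after shrinking $U$ again we have
\[
\alpha|_{[U/T]}=\sum_{\chi\in\widehat D}c_\chi[L_\chi],\qquad c_\chi\in\QQ .
\]

Any homomorphism $g\colon\widehat D\to\CC^*$ has image $\langle\zeta_r\rangle\simeq\ZZ/r$ for some $r$, and so is dual to an embedding $\mmu_r\to D$. Together with a geometric point of $U$, this embedding defines a cyclic point of $\cX$, at which $\alpha$ has the value $\sum_\chi c_\chi g(\chi)$. By hypothesis this sum is zero for every $g$. Fourier inversion on $\widehat D$ shows that all $c_\chi$ are zero, which proves the claim.

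\step{Step 3: induction}
We show by noetherian induction that a power of $\alpha$ annihilates $\K(Z,T)$ for every invariant closed $Z\subseteq X$. By (a) we may take $Z$ reduced and nonempty. Choose $U$ as in Step~2, and consider the exact sequence
\[
\K(Z\smallsetminus U,T)\longrightarrow\K(Z,T)\longrightarrow\K(U,T).
\]
Some power $\alpha^m$ annihilates the first term, and $\alpha$ annihilates the last. So $\alpha^{m+1}$ annihilates the middle one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dec}]
Write $K=\K(\cX)$. The ideal $J=\bigcap_{\sigma\in\cC(G)}\frm_\sigma$ is finitely generated, and its elements have zero character. By Proposition~\ref{prop:nil}, $J^NK=0$ for some $N\geq1$. So $K$ is a module over the finite product of local rings
\[
\R G/J^N=\prod_{\sigma\in\cC(G)}\R G/\frm_\sigma^N ,
\]
which proves (1).

Now let $I$ be any subset of $\cC(G)$, and let $\Sigma\subseteq\kz(\cX)$ consist of the classes that vanish at no cyclic point with type in $I$. Choose $e\in\R G$ congruent modulo $\frm_\sigma^N$ to $1$ for $\sigma\in I$, and to $0$ for the other $\sigma\in\cC(G)$. Multiplication by $e$ is the projection of $K$ onto $\prod_{\sigma\in I}\K(X,G)_\sigma$. The character of $e$ is $1$ at the cyclic points with type in $I$ and $0$ elsewhere. In particular $e\in\Sigma$, so $\Sigma^{-1}(1-e)K=0$.

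Let $\alpha\in\Sigma$. Its values at the cyclic points with type in $I$ form a finite set of nonzero algebraic numbers. They are therefore roots of a polynomial $1-tP(t)$ with $P\in\QQ[t]$. Then $e\,(1-\alpha P(\alpha))$ has zero character, so it acts nilpotently by Proposition~\ref{prop:nil}. Thus $\alpha P(\alpha)$ is unipotent on $eK$, and $\alpha$ acts bijectively on $eK$.

It follows that $K\to\Sigma^{-1}K$ is the projection onto $eK$. Taking for $I$ the set of types of order $r$ gives (2), and $I=\{\sigma\}$ gives (3).
\end{proof}

\section{The geometric K-theory of a tame stack}

The \emph{geometric K-theory} $\kg\cX$ is the summand of $\K(\cX)$ with $r=1$. Let $\frm_1\subseteq\R G$ be the ideal of the trivial subgroup. By Proposition~\ref{prop:dec} and its proof, $\kg\cX$ is both the localization of $\K(\cX)$ at $\frm_1$ and the submodule of elements killed by a power of $\frm_1$. Hence $\R G$-linear maps preserve geometric parts, and the sequence in (a) stays exact on geometric parts. If $\cX$ is an algebraic space, then $\kg\cX=\K(\cX)$.

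Suppose now that $\cX$ is tame in the sense of \cite{AOV}, with moduli space $\pi\colon\cX\to M$. We use the standard properties of $\pi$ (\cite[\S3]{AOV}, \cite[\S4]{Alper}). The space $M$ is noetherian, $\pi$ is a homeomorphism, and $\pi_*$ is exact and preserves coherence. Open and closed substacks of $\cX$ are tame, and their moduli spaces are respectively open and closed subspaces of $M$.

\begin{theorem}[{\cite[Theorem~1.12]{SSV}}]
For tame $\cX$, the map $\pi_*\colon\kg\cX\to\K(M)$ is bijective.
\end{theorem}

\begin{proof}
By noetherian induction, suppose that $\cX$ is nonempty and that the theorem holds for its proper closed substacks.

\step{Step 1: reduction to a gerbe}
By d\'evissage on $\cX$ and on $M$, we may take $\cX$ reduced. The exact functor $\pi_*$ maps the localization sequences of $\cX$ to those of $M$. By the five lemma, we may therefore replace $M$ by any nonempty open subspace.

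A reduced algebraic stack with quasi-compact inertia has a dense open substack that is a gerbe over an algebraic space \cite[Tag~06RC]{Stacks}, and that space is then its moduli space. So we may assume that $\pi$ is a gerbe and that $M$ is an integral affine scheme, with function field $k$. Then $\pi$ is locally of finite presentation, and the diagonal $\Delta\colon\cX\to\cX\times_M\cX$ is finite and flat of constant degree $d>0$, the order of the stabilizers.

\step{Step 2: a base change identity}
The generic fiber of $\pi$ has a point over a finite extension $L$ of $k$. After shrinking $M$, this point extends to a morphism $p\colon Y\to\cX$ such that $q=\pi p\colon Y\to M$ is finite and $q_*\cO_Y$ is free of rank $[L:k]$. The map $p$ is finite, flat and surjective, being the composite $Y\to Y\times_M\cX\to\cX$ of base changes of $\Delta$ and of $q$.

The map $h\colon Y\times_\cX Y\to Y\times_MY$ is also a base change of $\Delta$, so $h_*\cO$ is locally free of rank $d$. It is free on the artinian scheme $\spec(L\otimes_kL)$, hence free after shrinking $M$ once more. By the projection formula, $h_*h^*=d$. Let $\pr_1$, $\pr_2$ be the projections of $Y\times_MY$. Flat base change for $p$ and for $q$ gives, on $\K(Y)$,
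\begin{equation}\label{eq:bc}
p^*p_*=\pr_{1*}h_*h^*\pr_2^*=d\,\pr_{1*}\pr_2^*=d\,q^*q_* .
\end{equation}

\step{Step 3: conclusion}
Since $Y$ is a scheme and $p_*$ is $\R G$-linear, $p_*$ maps $\K(Y)$ into $\kg\cX$. The composite $p_*p^*$ is multiplication by $[p_*\cO_Y]$. This class lies in $\Sigma_1$, so it acts bijectively on $\kg\cX$. Hence $p_*$ maps onto $\kg\cX$, and $p^*$ is injective on $\kg\cX$.

Let $\xi\in\kg\cX$ satisfy $\pi_*\xi=0$, and write $\xi=p_*\eta$. By \eqref{eq:bc},
\[
p^*\xi=d\,q^*q_*\eta=d\,q^*\pi_*\xi=0,
\]
so $\xi=0$. Finally, $\pi_*p_*q^*=q_*q^*$ is multiplication by $[L:k]$, so $\pi_*$ maps $\kg\cX$ onto $\K(M)$.
\end{proof}

\end{document}
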